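\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\re{\operatorname{Re}}
\begin{document}
\title{A short proof of normality for radially distributed zeros and $1$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Eremenko proved that the holomorphic functions in the unit disk
which take the value $0$ only on one given ray, and the value $1$ only on another,
form a normal family in the punctured disk. We give a short proof based on
Schottky's theorem and the maximum principle. No rescaling lemma is needed.
\end{abstract}

\section{Introduction and results}\label{intro}

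Theorems of Picard type often have a counterpart for normal families, in the way
that Picard's theorem has a counterpart in Montel's. This expectation is known as
Bloch's principle; see the surveys~\cite{B06,Z98}. We are concerned with an instance
in which the values $0$ and $1$ may be taken, but only on prescribed rays.

The result of Picard type is due to Biernacki~\cite{Bi} and Milloux~\cite{Mi} for
functions of finite order. A theorem of Edrei~\cite{Ed} removes the restriction on the order.

\begin{theorema}
An entire function whose zeros and $1$-points are confined to two different rays,
one for each value, is a polynomial.
\end{theorema}

Its counterpart was found by Bergweiler and Eremenko~\cite[Theorem~1.1]{BE1}, who also
showed that it implies Theorem~A. We write $\D$ for the unit disk, and regard a ray as
containing its initial point.

\begin{theorem}\label{thm1}
Fix rays $L_0\neq L_1$ with initial point $0$. The family $\F$ of holomorphic
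functions $f\colon\D\to\C$ with $f^{-1}(0)\subset L_0$ and $f^{-1}(1)\subset L_1$
is normal in $\D\setminus\{0\}$.
\end{theorem}

The origin has to be excluded, as the functions
$(kz-\omega_0)/(\omega_1-\omega_0)$ with $\omega_j\in L_j\setminus\{0\}$ and
$k\to\infty$ show.

The proof in~\cite{BE1} starts with a quantitative extension of Zalcman's lemma.
Near a point of non-normality the functions are then approximated by exponentials,
with explicit error terms. Rouch\'e's theorem determines the directions in which these
exponentials grow, and Landau's theorem carries the information away from the ray.
The sequels~\cite{BE2,BE3} build on this argument, and we know of no other proof.

We replace all of these steps by the following statement about upper bounds.

\begin{theorem}\label{thm2}
Let $D$ be a domain and $L$ a straight line or a ray. Let $\F$ be a family of
holomorphic functions in $D$ which omit $0$ and $1$ in $D\setminus L$.
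If $\F$ is locally bounded in $D\setminus L$, then it is locally bounded in~$D$.
\end{theorem}

The reason is simple. By Schottky's theorem, $\log|f|$ is at most a constant divided by the
distance to $L$. On the boundary of a square with a diagonal on $L$, this bound is
majorized by the real part of a rational function, so the maximum principle gives a bound inside
the square. Theorem~\ref{thm1} follows by applying Theorem~\ref{thm2} to $f$, $1/f$ and
$1/(1-f)$.

Theorem~\ref{thm2} also yields the main auxiliary result of Bergweiler and
Eremenko~\cite[Theorem~1.3]{BE1}, which is used again in~\cite{BE2,BE3}.
We shall not need it for Theorem~\ref{thm1}.

\begin{theorem}\label{thm3}
Suppose that a straight line $L$ cuts a domain $D$ into two domains $D^+$ and $D^-$.
Let $(f_k)$ be a sequence of zero-free holomorphic functions in $D$ with
$f_k^{-1}(1)\subset L$. If $(f_k)$ converges in $D^+$ but has no subsequence converging
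in $D$, then it tends to $0$ in one of the domains $D^\pm$ and to $\infty$ in the other.
\end{theorem}

The ingredients of our argument are classical. Estimating $f$ along segments perpendicular to
$L$ is also the last step in~\cite[Section~3]{BE1}, where Landau's theorem is used
for this purpose. Passing from a majorant depending on the distance to a line to a local bound is the
subject of the ``$\log\log$ theorem'' of Carleman~\cite{Ca}, Levinson~\cite{Le} and
Sj\"oberg~\cite{Sj}; see also Domar~\cite{Do} and the references in~\cite{Lo}.
We need only an easy case of it, Lemma~\ref{lemma2}, which we prove by a standard
Phragm\'en--Lindel\"of argument. Our contribution is the observation that these two
facts together suffice.

The proof of Theorem~\ref{thm1} is contained in Sections~\ref{lemmas}--\ref{proofthm1}.
In Section~\ref{montel} we show that, at the cost of a few more lines, even Schottky's
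estimate can be replaced by Montel's theorem, which is itself a special case of
Theorem~\ref{thm1} on the punctured disk.

\section{Lemmas}\label{lemmas}

Convergence always means locally uniform convergence to a holomorphic function
or to the constant $\infty$. We write $z=x+iy$, and $D(a,r)$ is the open disk with center $a$
and radius $r$. The textbook theorems of Montel, Hurwitz and Vitali are used freely.
The only other result we quote is Schottky's theorem, in the form given by
Ahlfors~\cite{Ah}.

\begin{lemma}\label{lemma1}
{\bf (Schottky's theorem)}
If $f$ is holomorphic and omits $0$ and $1$ in $D(a,1)$, then
\[
\log|f(z)|\leq \frac{1+|z-a|}{1-|z-a|}\,\bigl(7+\log^+|f(a)|\bigr)
\quad\text{for } z\in D(a,1).
\]
\end{lemma}

Let $Q=\{z\colon |x|+|y|\leq 1\}$ be the closed square with vertices $\pm1$ and $\pm i$.

\begin{lemma}\label{lemma2}
Let $f$ be holomorphic in a neighborhood of $Q$ and let $C>0$. If
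$\log|f(z)|\leq C/|y|$ for $z\in\partial Q\setminus\{\pm1\}$, then
$\log|f(z)|\leq 6C$ for $|z|\leq 1/2$.
\end{lemma}

\begin{proof}
Put
\[
\phi(z)=\frac1{1-z}+\frac1{1+z}=\frac{2}{1-z^2}.
\]
For $z\in Q\setminus\{\pm1\}$ we have $|y|\leq 1\pm x$ and thus
\[
\re\frac1{1\pm z}=\frac{1\pm x}{(1\pm x)^2+y^2}\geq\frac1{2(1\pm x)}>0 .
\]
Hence $2\re\phi(z)\geq 1/(1-|x|)$. It follows that $g=fe^{-2C\phi}$ tends to $0$
as $z\to\pm1$ in~$Q$. On the rest of $\partial Q$ we have $1-|x|=|y|$ and therefore
$|g|\leq1$. By the maximum principle, $|g|\leq 1$ inside $Q$. For $|z|\leq1/2$
this gives $\log|f(z)|\leq 2C|\phi(z)|\leq 16C/3\leq 6C$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{proofthm2}

We have to bound $\F$ near a given point $z_0\in D\cap L$. After an affine change of the
variable we may assume that $z_0=0$, $L\subset\R$ and $D(0,3)\subset D$.
Since $\F$ is locally bounded in $D\setminus L$, there exists $M\geq 1$ such that
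\begin{equation}\label{start}
\log|f(x\pm i)|\leq M\quad\text{for } |x|\leq1 \text{ and } f\in\F .
\end{equation}
For $|x|\leq 1$ the disks $D(x\pm i,1)$ lie in $D\setminus\R$. If $0<|y|\leq1$, then
$x+iy$ has distance $1-|y|$ from the center of one of them, and Lemma~\ref{lemma1} gives
\[
\log|f(x+iy)|\leq\frac{2-|y|}{|y|}\,(M+7)\leq\frac{2(M+7)}{|y|}.
\]
By Lemma~\ref{lemma2}, every $f\in\F$ satisfies $\log|f(z)|\leq 12(M+7)$ for
$|z|\leq1/2$.\qed

\section{Proof of Theorem~\ref{thm1}}\label{proofthm1}

The slit disks $G_0=\D\setminus L_0$ and $G_1=\D\setminus L_1$ are domains with union
$\D\setminus\{0\}$. Their intersection $G_0\setminus L_1=G_1\setminus L_0$ consists of two
sectors $D_1$ and $D_2$. Let $(f_k)$ be a sequence in $\F$. By Montel's theorem we may pass to
a subsequence and assume that $f_k\to F_j$ in $D_j$ for $j=1,2$.

Suppose first that neither limit is $\infty$. Then $(f_k)$ is locally bounded in
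$D_1\cup D_2$. Theorem~\ref{thm2}, applied with $(D,L)=(G_0,L_1)$ and with
$(D,L)=(G_1,L_0)$, shows that $(f_k)$ is locally bounded in $\D\setminus\{0\}$.
So a subsequence converges there.

Suppose now that one limit is $\infty$, say $F_1\equiv\infty$. We may assume that
$F_2\not\equiv0$, since otherwise we replace $f_k$ by $1-f_k$ and interchange the rays.
By Hurwitz's theorem $F_2$ has no zeros, so $(1/f_k)$ is locally bounded in $D_1\cup D_2$.
The functions $1/f_k$ are holomorphic in $G_0$ and omit $0$ and $1$ off $L_1$.
By Theorem~\ref{thm2} they are locally bounded in $G_0$. They tend to $0$ in $D_1$,
and hence in all of $G_0$ by Vitali's theorem. Thus $f_k\to\infty$ in $G_0$.

In particular, $1/(1-f_k)\to0$ in $D_1\cup D_2$. These functions are holomorphic in $G_1$
and omit $0$ and $1$ off $L_0$. By Theorem~\ref{thm2} and Vitali's theorem they tend to $0$ in
$G_1$. Thus $f_k\to\infty$ in $G_0\cup G_1=\D\setminus\{0\}$.\qed

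\section{Proof of Theorem~\ref{thm3}}\label{proofthm3}

Let $F^+$ be the limit of $(f_k)$ in $D^+$, and consider any subsequence that converges in
$D^-$, say to $F^-$. If neither $F^+$ nor $F^-$ is $\infty$, then this subsequence is locally bounded
in $D$ by Theorem~\ref{thm2}. If neither is identically $0$, then its reciprocals are locally
bounded in $D$, by Hurwitz's theorem and Theorem~\ref{thm2}. In either case a further subsequence
converges in $D$, contrary to the hypothesis. Hence $\{F^+,F^-\}=\{0,\infty\}$.
So $F^-$ is determined by $F^+$ and does not depend on the subsequence. As $(f_k)$ is normal
in $D^-$ by Montel's theorem, the whole sequence tends to $F^-$ there.\qed

\section{Proof of Theorem~\ref{thm2} from Montel's theorem}\label{montel}

This section is not needed above. It shows that the precise form of Lemma~\ref{lemma1}
is only a convenience. We use the familiar device of extracting roots, which also occurs
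in the proof of Montel's theorem presented in~\cite{Z98}.

By Montel's theorem there is an integer $N\geq2$ such that every holomorphic
$g\colon\D\to\C\setminus\{0,1\}$ with $|g(0)|\leq e$ satisfies $\log|g(z)|\leq 2^{N-1}$ for
$|z|\leq1/2$. Suppose that $f$ is holomorphic and omits $0$ and $1$ in $D(a,r)$, and that
$\log|f(a)|\leq T$ with $T\geq1$. Taking for $g$ a branch of $f(a+rz)^{1/n}$, where
$n=\lceil T\rceil\leq 2T$, we obtain
\begin{equation}\label{double}
\log|f(z)|\leq 2^NT\quad\text{for } |z-a|\leq r/2 .
\end{equation}

Now normalize as in Section~\ref{proofthm2} and let $f\in\F$. Starting from~\eqref{start}, apply
\eqref{double} in the disks $D(x\pm 2^{-m}i,2^{-m})$ for $m=0,1,2,\dots$ in turn.
This gives $\log|f(z)|\leq 2^{N(m+1)}M$ for $|x|\leq 1$ and $2^{-m-1}\leq|y|\leq2^{-m}$, so that
\begin{equation}\label{poly}
\log|f(z)|\leq M\,(2/|y|)^N\quad\text{for } |x|\leq1,\ 0<|y|\leq1 .
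\end{equation}
Put $\alpha=\pi/(3N)$. In the proof of Lemma~\ref{lemma2} we replace $Q$ and $\phi$ by
\[
R=\{z\colon |y|\leq(1-|x|)\tan\alpha\}
\quad\text{and}\quad
\psi(z)=(1-z)^{-N}+(1+z)^{-N}.
\]
In $R\setminus\{\pm1\}$ we have $|\arg(1\pm z)|\leq\alpha$ and hence
$\re(1\pm z)^{-N}\geq\frac12|1\pm z|^{-N}$. Thus $\re\psi(z)\to\infty$ as $z\to\pm1$ in $R$.
On the rest of $\partial R$ one of the numbers $|1\pm z|$ equals $|y|/\sin\alpha$, so that
$\re\psi(z)\geq\frac12(\sin\alpha/|y|)^N$. With $K=2M(2/\sin\alpha)^N$, it follows
from~\eqref{poly} and the maximum principle that $|fe^{-K\psi}|\leq1$ inside $R$.
Since $K$ does not depend on $f$, the family $\F$ is bounded near~$0$.\qed

\end{document}
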